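\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}

\title{Prediction of time series by statistical learning:\\
the exact uniform mixing condition for fast rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly a time series may be uniformly mixing if it is to be predicted at the rate $1/n$ of the iid case. Alquier, Li and Wintenberger obtained this rate when the mixing coefficients satisfy $\sum_r\sqrt{\phi_r}<\infty$. We obtain it, with exponential deviations, as soon as
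$$\sum_{r\ge2}\frac{\phi_r}{r\sqrt{\log r}}<\infty .$$
This condition is necessary: for every nonincreasing bound on the coefficients that makes the series diverge, no estimator attains the rate $1/n$ in the minimax sense, even with two predictors. The leading constant of the oracle inequality is also reduced from $4$ to $1+\eta$, and to $1$ for strongly convex losses. In particular, $M$ predictors can be aggregated at the optimal rate $\log(M)/n$ without knowing the mixing coefficients. The upper bounds come from a new variance inequality and a Bernstein inequality, both valid under the above condition.
\end{abstract}

\section{Introduction}

A forecaster seldom knows the law of the series to be predicted. The statistical learning approach therefore starts from a family of predictors indexed by a set $\Theta$, and uses the observations $X_1,\dots,X_n$ to build a predictor $\hat f$ that competes with the best of them. The guarantee is an oracle inequality: with large probability,
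\begin{equation}\label{oracle}
R(\hat f)\le\inf_{\theta\in\Theta}R(\theta)+\Delta(n,\Theta),
\end{equation}
where $R$ is the prediction risk. For iid data, the quadratic loss and $M$ bounded predictors, the optimal remainder is of order $\log(M)/n$, see \cite{Tsy,LR}. Such rates are called fast.

For time series, some control of the dependence is needed. Most of the available results belong to one of two groups.
\begin{itemize}
\item The first group cuts the sample into almost independent blocks, as in \cite{Meir,AD,ACN}. This applies to weak notions of mixing, but it typically costs a logarithmic factor when the coefficients decay geometrically, and a power of $n$ when they decay polynomially. For least squares under $\beta$-mixing, \cite{ZTPM} moves this cost into a burn-in time, which depends on the class and on the confidence level.
\item The second group relies on a Bernstein inequality of the same form as in the iid case. Using the inequality of Samson \cite{Samson}, Alquier, Li and Wintenberger \cite[Theorem 8]{ALW} proved fast rates for the Gibbs estimator when the uniform mixing coefficients satisfy
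\begin{equation}\label{old}
\mathcal C:=1+\sum_{r\ge1}\sqrt{\phi_r}<\infty,
\end{equation}
see also \cite{AW}. An analogue for Markov chains with a pseudo-spectral gap is given in \cite{AK}.
\end{itemize}
Other works use a different criterion or a different structure. The sharp bounds of \cite{BOA} concern a cumulative conditional risk, and the empirical bounds of \cite{BA,ADo} assume regeneration or contraction. For general uniformly mixing series, \eqref{old} is the weakest condition we know of under which the fast rate was obtained for all sample sizes and confidence levels. It forces $\phi_r=o(r^{-2})$.

In this paper we replace \eqref{old} by
\begin{equation}\label{new}
\sum_{r\ge1}\frac{\phi_r}{r\sqrt{\log(er)}}<\infty,
\end{equation}
and we show that no weaker decay condition suffices. For example, the bound $\phi_r\le(\log(er))^{-a}$ guarantees fast rates if and only if $a>1/2$. We also improve the form of the inequality of \cite{ALW}. The memory of the predictors and the dependence of the series now contribute additively rather than multiplicatively. The factor $4$ in front of the approximation error becomes $1+\eta$ for any $\eta\in(0,1]$, and $1$ for strongly convex losses.

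The passage from a Bernstein inequality to an oracle inequality follows the PAC-Bayesian method \cite{Catoni,ALW} and the ideas of $Q$-aggregation \cite{DRZ,LR,MVZ}. The main work is to prove the Bernstein inequality under \eqref{new}. Inequalities of Hoeffding type, which do not involve the variance, are known when $\sum\phi_r<\infty$ \cite{Rio} and when $\sum\phi_r/\sqrt r<\infty$ \cite{PUW}. Even the comparison between the variance of a sum and the sum of the variances is classically proved under the condition $\sum_i\sqrt{\phi_{2^i}}<\infty$ \cite{Ibr75,Utev}, whereas \eqref{new} reads $\sum_i\phi_{2^i}/\sqrt i<\infty$.

Section~\ref{s:not} sets the notation, Section~\ref{s:est} defines the estimators and Section~\ref{s:ass} lists the assumptions. The oracle inequalities are stated in Section~\ref{s:fast} and the lower bound in Section~\ref{s:low}. Appendix~\ref{a:bern} states the Bernstein inequality and derives the oracle inequalities from it. Appendix~\ref{a:proofs} contains the remaining proofs.

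\section{Notations}\label{s:not}

Let $(X_t)_{t\in\Z}$ be a stationary series in $\R^p$, observed at times $1,\dots,n$. We fix a memory $0\le k<n$ and put $N=n-k$. A predictor is a measurable map $f:(\R^p)^k\to\R^p$. We are given a jointly measurable family $(f_\theta)_{\theta\in\Theta}$ of predictors and a loss $\ell\ge0$, and we write $\hat X_t^\theta=f_\theta(X_{t-1},\dots,X_{t-k})$.

\begin{dfn}
The risk of a predictor $f$ is $R(f)=\E\,\ell(f(X_{t-1},\dots,X_{t-k}),X_t)$. We abbreviate $R(f_\theta)$ to $R(\theta)$ and assume it finite.
\end{dfn}

For a probability measure $\rho$ on $\Theta$, let $f_\rho=\int f_\theta\,\rho(d\theta)$. These integrals are assumed to exist for the measures defining our estimators. We fix a prior probability $\pi$ on $\Theta$, and $\KL(\rho,\pi)$ denotes the Kullback divergence. Infima in $\rho$ are over the probability measures with $\KL(\rho,\pi)<\infty$. The letter $C$ stands for a universal constant that may change from line to line.

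\section{Gibbs estimator and $Q$-aggregate}\label{s:est}

\subsection{The estimators}

Both estimators are built from the empirical risk $r_n(\theta)=N^{-1}\sum_{t=k+1}^n\ell(\hat X_t^\theta,X_t)$.

\begin{dfn}[Gibbs estimator]
For $\lambda>0$, let $\hat\rho_\lambda(d\theta)\propto e^{-\lambda r_n(\theta)}\pi(d\theta)$ and $\hat f_\lambda=f_{\hat\rho_\lambda}$.
\end{dfn}

When $\theta\mapsto f_\theta$ is linear, this is the estimator of \cite{ALW}. The second estimator rewards the spread of $\rho$. Put
$$D_n(\theta,\theta')=\frac1N\sum_{t=k+1}^n\|\hat X_t^\theta-\hat X_t^{\theta'}\|^2,\qquad
D_n(\rho,\rho')=\iint D_n(\theta,\theta')\,\rho(d\theta)\rho'(d\theta').$$

\begin{dfn}[$Q$-aggregate]
Let $\mu$ be the strong convexity constant of the loss (Section~\ref{s:ass}). For $\lambda>0$, let $\tilde\rho_\lambda$ minimize
\begin{equation}\label{Q}
\int r_n\,d\rho-\frac\mu{16}D_n(\rho,\rho)+\frac{\KL(\rho,\pi)}\lambda,
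\end{equation}
and let $\tilde f_\lambda=f_{\tilde\rho_\lambda}$. If $\Theta$ is finite we also allow $\lambda=\infty$, which removes the last term.
\end{dfn}

The criterion \eqref{Q} is convex. Under our assumptions it has a minimizer, because its first two terms are continuous for setwise convergence and the level sets of $\KL(\cdot,\pi)$ are compact. For the quadratic loss it is a $Q$-aggregation criterion in the sense of \cite{DRZ}.

\subsection{Overview of the results}

Under \eqref{new}, the dependence enters our bounds through a single integer $\tau$, which plays the role of a mixing time. Both estimators then satisfy oracle inequalities, with probability $1-\varepsilon$, whose remainder is of order
$$(k+\tau)\,\frac{\KL(\rho,\pi)+\log(2/\varepsilon)}{n-k}$$
(Theorems~\ref{t:gibbs} and~\ref{t:Q}). If \eqref{new} fails, the rate $1/n$ is out of reach of every estimator (Theorem~\ref{t:low}).

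\section{Main assumptions}\label{s:ass}

The first three assumptions concern the loss and the predictors.

\medskip\noindent\textbf{Assumption Range$(b)$.} The loss is convex in its first argument. For each $\theta$, the variable $\ell(\hat X_t^\theta,X_t)$ lies almost surely in an interval of length $b$, which may depend on $\theta$.

\medskip
The assumptions LipLoss$(K)$, Lip$(L)$ and Bound$(\mathcal B)$ of \cite{ALW} (a convex $K$-Lipschitz function of the error, $L$-Lipschitz predictors, and $\|X_t\|\le\mathcal B$) imply Range$(b)$ with $b=2K(1+L)\mathcal B$. The next assumption is the margin condition of \cite{ALW}.

\medskip\noindent\textbf{Assumption Margin$(\mathcal K)$.} The risk has a minimizer $\bar\theta\in\Theta$ and, for all $\theta$,
$$\E\big[\ell(\hat X_t^\theta,X_t)-\ell(\hat X_t^{\bar\theta},X_t)\big]^2\le\mathcal K\,[R(\theta)-R(\bar\theta)].$$

\noindent\textbf{Assumption StrongLoss$(K,\mu)$.} All the $f_\theta$ take their values in a closed convex set $\mathcal Y$. Almost surely, $y\mapsto\ell(y,X_0)$ is $K$-Lipschitz on $\mathcal Y$ and $y\mapsto\ell(y,X_0)-\frac\mu2\|y\|^2$ is convex on $\mathcal Y$, where $\mu>0$.

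\medskip
We turn to the dependence.

\begin{dfn}
The uniform mixing coefficient $\phi_r$ is the supremum of $|\PP(B\mid A)-\PP(B)|$ over $A\in\sigma(X_t,t\le0)$ with $\PP(A)>0$ and $B\in\sigma(X_t,t\ge r)$.
\end{dfn}

\noindent\textbf{Assumption LogMix$(\tau)$.} The integer $\tau\ge1$ satisfies
$$\sum_{r\ge1}\frac{\phi_{\tau r}}{r\sqrt{\log(er)}}\le\frac1{16}.$$

\begin{prop}\label{p:tau}
LogMix$(\tau)$ holds for some $\tau$ if and only if \eqref{new} holds. Under \eqref{old}, it holds for some $\tau\le1+27\sum_r\phi_r\le27\,\mathcal C$.
\end{prop}

\begin{proof}
Let $(u_r)$ be nonnegative and nonincreasing, and let $m\ge1$ be an integer. By Cauchy condensation, the three series
\begin{equation}\label{cond}
\sum_{r\ge1}\frac{u_r}{r\sqrt{\log(er)}},\qquad\sum_{r\ge1}\frac{u_{mr}}{r\sqrt{\log(er)}},\qquad\sum_{i\ge0}\frac{u_{m2^i}}{\sqrt{i+1}}
\end{equation}
converge or diverge together. If they converge, then $u_r\to0$, and the second sum tends to $0$ as $m\to\infty$ by dominated convergence. This proves the first claim. For the second, use $\phi_{\tau r}\le(\tau r)^{-1}\sum_s\phi_s$ and $16\sum_r r^{-2}<27$.
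\end{proof}

\section{Fast rates oracle inequalities}\label{s:fast}

\subsection{Discussion on the assumptions}

By Proposition~\ref{p:tau}, every series covered by \cite[Theorem 8]{ALW} is covered here. The new assumption also allows much longer memory.

\begin{exm}[Nonlinear moving average]\label{e:ma}
Let $(\xi_t)$ be iid standard Gaussian, let $\sum_j|a_j|\le1/2$, and put
$$X_t=\tanh\Big(\xi_t+\sum_{j\ge1}a_j\tanh\xi_{t-j}\Big).$$
Lemma~\ref{l:shift} below, with $\kappa=2$, gives $\phi_r^2\le4\sum_{t\ge r}(\sum_{j\ge t}|a_j|)^2$. If $a_j=O(j^{-\gamma})$ with $\gamma>3/2$, then $\phi_r=O(r^{3/2-\gamma})$ and \eqref{new} holds. The same bound yields \eqref{old} only for $\gamma>7/2$.
\end{exm}

\begin{exm}[Quadratic loss]
Let $\ell(y,x)=\|y-x\|^2$, with observations and predictions bounded by $\mathcal B$. Then StrongLoss$(4\mathcal B,2)$ holds for any family of predictors. In contrast, Margin$(\mathcal K)$ fails when two predictors with different losses both minimize the risk.
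\end{exm}

Throughout this section we write
$$\Gamma=C_0(k+\tau),$$
where $C_0$ is the universal constant of Theorem~\ref{t:bern}. Our proof gives a very large value of $C_0$, so the results describe rates and are not meant for numerical calibration.

\subsection{General result}

By the \emph{model-selection setting} we mean that of \cite{ALW}. The set $\Theta$ is a disjoint union of models $\Theta_j$, and $\pi=\sum_jp_j\pi_j$ with $\pi_j(\Theta_j)=1$. The risk has a minimizer $\bar\theta_j$ on $\Theta_j$, and there are $d_j,D_j>0$ such that
$$\pi_j\{\theta:R(\theta)-R(\bar\theta_j)<\delta\}\ge(\delta/D_j)^{d_j}\qquad(0<\delta\le D_j).$$
In this setting we put $\pen_j=d_j\log\big(e\vee(eD_j\lambda/d_j)\big)+\log\big(2/(\varepsilon p_j)\big)$.

\begin{thm}\label{t:gibbs}
Assume Range$(b)$, Margin$(\mathcal K)$ and LogMix$(\tau)$. Let $\eta\in(0,1]$, $\varepsilon\in(0,1)$ and
$$0<\lambda\le\frac{\eta N}{3\Gamma(b\vee\mathcal K)}.$$
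With probability at least $1-\varepsilon$,
$$R(\hat f_\lambda)-R(\bar\theta)\le\inf_\rho\Big\{(1+\eta)\Big(\int R\,d\rho-R(\bar\theta)\Big)+3\,\frac{\KL(\rho,\pi)+\log(2/\varepsilon)}\lambda\Big\}.$$
In the model-selection setting, and for the largest allowed $\lambda$, the right-hand side is at most
$$\inf_j\Big\{(1+\eta)\big(R(\bar\theta_j)-R(\bar\theta)\big)+\frac{9C_0(k+\tau)(b\vee\mathcal K)}{\eta}\,\frac{\pen_j}{n-k}\Big\}.$$
\end{thm}

The hypotheses of \cite[Theorem 8]{ALW} imply those of Theorem~\ref{t:gibbs}. That theorem has the factor $4$ in place of $1+\eta$, and its remainder is proportional to $k\,\mathcal C$. Here the remainder is proportional to $k+\tau$, where one can take $\tau\le27\,\mathcal C$, and $\tau$ may be finite when $\mathcal C$ is not.

For strongly convex losses, the $Q$-aggregate removes both $\eta$ and the margin assumption.

\begin{thm}\label{t:Q}
Assume StrongLoss$(K,\mu)$ and LogMix$(\tau)$. Let $\varepsilon\in(0,1)$ and $0<\lambda\le\mu N/(54\Gamma K^2)$. With probability at least $1-\varepsilon$,
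$$R(\tilde f_\lambda)\le\inf_\rho\Big\{\int R\,d\rho+\frac{4\KL(\rho,\pi)+2\log(2/\varepsilon)}{3\lambda}\Big\}.$$
In the model-selection setting, the right-hand side is at most $\inf_j\{R(\bar\theta_j)+4\pen_j/(3\lambda)\}$.
\end{thm}

\subsection{Corollary: finite classes of predictors}

The choice of $\lambda$ above requires an upper bound on $\tau$. For a finite class no such knowledge is needed.

\begin{cor}\label{c:finite}
Let $|\Theta|=M$ and assume StrongLoss$(K,\mu)$ and LogMix$(\tau)$. For every $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,
$$R(\tilde f_\infty)\le\min_{\theta\in\Theta}R(\theta)+\frac{72\,\Gamma K^2}{\mu}\,\frac{\log(2M/\varepsilon)}{n-k}.$$
If $k$ is fixed and LogMix$(\tau)$ is weakened to $\phi_r\to0$, the same inequality holds with $\Gamma=n^{o(1)}$.
\end{cor}

The estimator $\tilde f_\infty$ depends neither on the mixing coefficients nor on $\varepsilon$. Thus the optimal iid remainder of \cite{LR} is preserved under \eqref{new}, up to the factor $\Gamma$. Moreover, every uniformly mixing series is predicted at the rate $n^{-1+o(1)}$.

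\section{Necessity of the mixing condition}\label{s:low}

In this section $p=1$, the loss is quadratic and $k$ is fixed. Given a nonincreasing sequence $\bar\phi=(\bar\phi_r)_{r\ge1}$ in $[0,1]$, let $\mathcal P(\bar\phi)$ be the set of laws of stationary series with values in $[-1,1]$ such that $\phi_r\le\bar\phi_r$ for all $r$. An estimator may return any predictor, not only a mixture of the $f_\theta$.

\begin{thm}\label{t:low}
Assume that $\sum_r\bar\phi_r/(r\sqrt{\log(er)})=\infty$, and let $A>0$. For every large enough $n$ there are a class $\Theta$ of two constant predictors in $[-1,1]$ and two laws $\PP_+,\PP_-\in\mathcal P(\bar\phi)$ with the following properties.
\begin{enumerate}
\item Under each law, Range$(4)$, Margin$(16)$ and StrongLoss$(4,2)$ hold, and $\Theta$ contains a minimizer of the risk among all predictors.
\item For every estimator $\hat f$, under at least one of the two laws, the event $R(\hat f)\ge\min_\Theta R+A/n$ has probability at least $1/4$.
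\end{enumerate}
\end{thm}

To compare this with the upper bounds, define the minimax remainder
$$\Delta_n(\bar\phi,M)=\sup_{f_1,\dots,f_M}\ \inf_{\hat f}\ \sup_{\PP\in\mathcal P(\bar\phi)}\E\Big[R(\hat f)-\min_{j\le M}R(f_j)\Big],$$
where the $f_j$ take their values in $[-1,1]$.

\begin{cor}
Let $M\ge2$. If $\bar\phi$ satisfies \eqref{new}, then $\Delta_n(\bar\phi,M)\le C(k+\tau)\log(M)/(n-k)$ for all $n>k$, where $\tau$ depends only on $\bar\phi$. Otherwise, $n\Delta_n(\bar\phi,M)\to\infty$.
\end{cor}

\begin{proof}
For the first claim, apply the proof of Proposition~\ref{p:tau} to $\bar\phi$ and integrate the tail bound of Corollary~\ref{c:finite}. For the second, the excess risk in Theorem~\ref{t:low} is nonnegative, so its expectation is at least $A/(4n)$ under one of the two laws.
\end{proof}

We do not determine the exact order of $\Delta_n$ in the divergent case.

\appendix

\section{A general Bernstein inequality}\label{a:bern}

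All the results of Section~\ref{s:fast} follow from the next theorem, which is proved in Appendix~\ref{a:proofs}.

\begin{thm}\label{t:bern}
There is a universal constant $C_0$ with the following property. Assume LogMix$(\tau)$ and put $\Gamma=C_0(k+\tau)$. Let $W_t=g_t(X_{t-k},\dots,X_t)$, $k<t\le n$, be real, centered and square integrable, and let $\sigma^2=\sum_t\E W_t^2$. Then
$$\E\Big(\sum_tW_t\Big)^2\le\Gamma\sigma^2 .$$
If in addition $|W_t|\le b$ for all $t$, then
$$\E\exp\Big(s\sum_tW_t\Big)\le\exp(\Gamma s^2\sigma^2)\qquad\text{for }|s|\le\frac1{\Gamma b}.$$
If $k$ is fixed and one only assumes $\phi_r\to0$, both inequalities hold with $\Gamma=n^{o(1)}$, uniformly in the functions $g_t$.
\end{thm}

We use the Donsker--Varadhan formula, see \cite{Catoni}: for bounded $h$,
$$\log\int e^h\,d\pi=\sup_\rho\Big\{\int h\,d\rho-\KL(\rho,\pi)\Big\},$$
and the supremum is attained at $\rho\propto e^h\pi$. With Fubini's theorem and Markov's inequality, it gives the usual PAC-Bayesian bound. If $h$ is random and $\E e^{h(\theta)}\le1$ for each $\theta$, then with probability at least $1-\varepsilon/2$,
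\begin{equation}\label{pac}
\int h\,d\rho\le\KL(\rho,\pi)+\log(2/\varepsilon)\qquad\text{for all }\rho.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gibbs}]
Put $\mathcal E(\theta)=R(\theta)-R(\bar\theta)$ and $e_n(\theta)=r_n(\theta)-r_n(\bar\theta)$. Once centered, the differences $\ell(\hat X_t^\theta,X_t)-\ell(\hat X_t^{\bar\theta},X_t)$ are bounded by $2b$ and have variance at most $\mathcal K\mathcal E(\theta)$. Theorem~\ref{t:bern} with $s=\pm\lambda/N$ gives
$$\E\exp\Big\{\pm\lambda\big(\mathcal E(\theta)-e_n(\theta)\big)-\frac\eta3\lambda\mathcal E(\theta)\Big\}\le1.$$
Apply \eqref{pac} with each sign, and recall that $\hat\rho_\lambda$ minimizes $\int e_n\,d\rho+\KL(\rho,\pi)/\lambda$. With probability at least $1-\varepsilon$, for all $\rho$,
\begin{align*}
\Big(1-\frac\eta3\Big)\int\mathcal E\,d\hat\rho_\lambda
&\le\int e_n\,d\rho+\frac{\KL(\rho,\pi)+\log(2/\varepsilon)}\lambda\\
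&\le\Big(1+\frac\eta3\Big)\int\mathcal E\,d\rho+2\,\frac{\KL(\rho,\pi)+\log(2/\varepsilon)}\lambda.
\end{align*}
The first claim follows from $R(\hat f_\lambda)\le\int R\,d\hat\rho_\lambda$, since $(3+\eta)/(3-\eta)\le1+\eta$ and $2/(1-\eta/3)\le3$.

For the second claim, let $\rho$ be $\pi_j$ conditioned on $\{R-R(\bar\theta_j)<\delta\}$, with $\delta=D_j\wedge(d_j/\lambda)$. Then
\begin{equation}\label{local}
\int R\,d\rho\le R(\bar\theta_j)+\frac{d_j}\lambda,\qquad\KL(\rho,\pi)+\log(2/\varepsilon)\le\pen_j-d_j,
\end{equation}
and it suffices to substitute these bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Q} and Corollary~\ref{c:finite}]
We apply \eqref{pac} to pairs of parameters, as is done for relative bounds in \cite{Catoni}. Put $a=\mu/8$ and $D=\E D_n$, and define $D(\rho,\rho')$ by integrating $D(\theta,\theta')$.

For $y,y'\in\mathcal Y$, the average of the losses at $y$ and $y'$ exceeds the loss at their midpoint by at least $a\|y-y'\|^2$ and at most $K\|y-y'\|/2$. Hence $d_t=\|\hat X_t^\theta-\hat X_t^{\theta'}\|$ satisfies $ad_t^2\le Kd_t/2$ and $d_t\le4K/\mu$. Each of the variables
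$$\ell(\hat X_t^\theta,X_t)-\ell(\hat X_t^{\theta'},X_t)+ad_t^2\qquad\text{and}\qquad ad_t^2$$
is therefore bounded in absolute value by $\frac32Kd_t\le6K^2/\mu$, and has variance at most $\frac94K^2D(\theta,\theta')$. For $0<\beta\le\mu N/(18\Gamma K^2)$, Theorem~\ref{t:bern} with $s=\mp\beta/N$ yields
\begin{gather*}
\E\exp\big\{\beta\big[R(\theta)-R(\theta')-r_n(\theta)+r_n(\theta')-aD_n(\theta,\theta')\big]\big\}\le1,\\
\E\exp\big\{\beta\big[aD_n(\theta,\theta')-2aD(\theta,\theta')\big]\big\}\le1.
\end{gather*}
Write $\tilde\rho=\tilde\rho_\lambda$. Strong convexity gives $R(f_{\tilde\rho})\le\int R\,d\tilde\rho-2aD(\tilde\rho,\tilde\rho)$. Use \eqref{pac} with the prior $\pi\otimes\pi$, at $\tilde\rho\otimes\rho$ for the first inequality and at $\tilde\rho\otimes\tilde\rho$ for the second, and add. With probability at least $1-\varepsilon$, for all $\rho$,
\begin{equation}\label{sum}
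R(f_{\tilde\rho})-\int R\,d\rho\le U(\rho)+\frac{3\KL(\tilde\rho,\pi)+\KL(\rho,\pi)+2\log(2/\varepsilon)}\beta,
\end{equation}
where $U(\rho)=\int r_n\,d\tilde\rho-\int r_n\,d\rho+aD_n(\tilde\rho,\rho)-aD_n(\tilde\rho,\tilde\rho)$.

Now compare the values of \eqref{Q} at $\tilde\rho$ and at $(1-u)\tilde\rho+u\rho$, use the convexity of $\KL$, and let $u\downarrow0$. This gives
$$U(\rho)\le\frac{\KL(\rho,\pi)-\KL(\tilde\rho,\pi)}\lambda.$$
Theorem~\ref{t:Q} follows from \eqref{sum} with $\beta=3\lambda$, and from \eqref{local}. For the corollary, take $\pi$ uniform, $\rho$ a Dirac mass and $\beta=\mu N/(18\Gamma K^2)$. Then $U(\rho)\le0$ and both divergences are at most $\log M$.
\end{proof}

\section{Proofs}\label{a:proofs}

\subsection{Preliminaries}

We work with a sequence of $\sigma$-fields $\G_1,\G_2,\dots$, without assuming stationarity. Let $\F_t=\G_1\vee\dots\vee\G_t$, with $\F_0$ trivial. Let $\varphi(r)$ be the supremum of $|\PP(B\mid A)-\PP(B)|$ over $t$, over $A\in\F_t$ with $\PP(A)>0$, and over $B\in\bigvee_{s\ge t+r}\G_s$. Write $\varphi=\varphi(1)$. If the event $B$ and the variable $U$ are measurable with respect to $\bigvee_{s>t}\G_s$, then almost surely
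\begin{equation}\label{mix}
|\PP(B\mid\F_t)-\PP(B)|\le\varphi,\qquad|\E[U\mid\F_t]-\E U|\le2\varphi\|U\|_\infty.
\end{equation}
A sequence $(W_t)$ is called \emph{admissible} if each $W_t$ is centered, square integrable and $\G_t$-measurable.

Parts (a) and (b) of the next lemma are the classical arguments of Ottaviani and John--Nirenberg; see \cite{Pel} for such arguments under uniform mixing. The point of part (c) is that the bound is linear in $\varphi$.

\begin{lemma}\label{l:stop}
Let $\varphi\le1/16$ and let $W_1,\dots,W_m$ be admissible. Put $S_{s,t}=W_{s+1}+\dots+W_t$ and $S_s^*=\max_{s\le t\le m}|S_{s,t}|$. Assume that $\|S_{s,m}\|_2\le v$ for all $s$.
\begin{enumerate}
\item[(a)] For $x\ge0$, $\PP(S_s^*>x+4v\mid\F_s)\le\frac87\PP(|S_{s,m}|>x\mid\F_s)$. In particular $\|S_0^*\|_2\le6v$.
\end{enumerate}
Assume moreover that $|W_t|\le b$ for all $t$, and put $a=8v+b$.
\begin{enumerate}
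\item[(b)] For every integer $j\ge0$, $\PP(S_s^*>ja\mid\F_s)\le7^{-j}$.
\item[(c)] $|\E[S_{s,m}\mid\F_s]|\le3\varphi a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chebyshev's inequality and \eqref{mix} give $\PP(|S_{t,m}|>4v\mid\F_t)\le1/8$ for all $t$.

(a) On the event that $t$ is the first time with $|S_{s,t}|>x+4v$, the probability given $\F_t$ that $|S_{s,m}|>x$ is at least $7/8$. Summing over $t$ gives the first claim. Integrating it gives $\E(S_0^*-4v)_+^2\le\frac87v^2$, whence the second.

(b) By (a) with $x=4v$, we have $\PP(S_t^*>8v\mid\F_t)\le1/7$ for all $t$. Let $\nu_0=s$, and let $\nu_{i+1}$ be the first $t\in(\nu_i,m]$ with $|S_{\nu_i,t}|>8v$, or $\infty$ if there is none. Successive conditioning gives $\PP(\nu_j\le m\mid\F_s)\le7^{-j}$. Each overshoot is at most $b$, so $S_s^*\le ja$ when $\nu_j=\infty$.

(c) Let $D=\max_t\|\E[S_{t,m}\mid\F_t]\|_\infty$. Write $S_{s,m}=U+U'$ with $U=S_{s,\nu_1\wedge m}$. Conditioning at time $\nu_1$ gives $|\E[U'\mid\F_s]|\le D/7$, and so $|\E U|=|\E U'|\le D/7$. The variable $U$ is a function of $W_{s+1},\dots,W_m$ bounded by $a$, so $|\E[U\mid\F_s]|\le2\varphi a+D/7$ by \eqref{mix}. Hence $D\le2\varphi a+2D/7$.
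\end{proof}

\begin{lemma}\label{l:count}
Let $A_t\in\G_t$, $1\le t\le m$, satisfy $\varphi+\sum_t\PP(A_t)\le q\le1/2$. Let $0=H_0\le H_1\le\dots\le H_m$, where $H_t$ is $\F_t$-measurable. Then
$$\E\sum_tH_{t-1}\one_{A_t}\le2q\,\E H_m.$$
\end{lemma}

\begin{proof}
Let $D=\max_s\|\E[\sum_{t>s}\one_{A_t}\mid\F_s]\|_\infty$. Given $\F_s$, some $A_t$ with $t>s$ occurs with probability at most $q$. Conditioning at the first such time gives $D\le q(1+D)$, so $D\le2q$. To conclude, write $\sum_tH_{t-1}\one_{A_t}=\sum_s(H_s-H_{s-1})\sum_{t>s}\one_{A_t}$.
\end{proof}

\subsection{Technical lemmas for the proof of Theorem~\ref{t:bern}}

The following lemma is the central step. A sum of $2^L$ terms involves $L$ dyadic scales, and the classical argument loses a factor $1+O(\sqrt\varphi)$ at each of them. We treat all scales together, so that their contributions add in $\ell^2$ and the main loss is $\varphi\sqrt L$. A similar square summability is familiar for absolutely regular Gaussian sequences \cite[Chapter IV]{IR}.

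\begin{lemma}\label{l:key}
There are universal constants $c_1\in(0,1]$, $C_1$ and $L_1$ such that the following holds. Let $L\ge L_1$ be an integer, let $m\le2^{L+1}$ and assume $\varphi\sqrt L\le c_1$. Then
$$\epsilon:=C_1\big(\varphi\sqrt L+L^{-1/4}\log L\big)\le1,$$
and every admissible sequence satisfies $\E(\sum_{t\le m}Y_t)^2\le(1+\epsilon)\sum_{t\le m}\E Y_t^2$.
\end{lemma}

\begin{proof}
We take $L_1\ge256$. The constants $C$ below depend on none of $c_1$, $C_1$, $L_1$. We may therefore fix $C_1$ at the end of the proof, and then choose $c_1$ and $L_1$ so that $\epsilon\le1$. Put
$$T=L^{1/4},\qquad\Lambda=44\lceil\log L\rceil,\qquad\text{so that }\varphi\le T^{-2}\le1/16.$$

We argue by induction on $m$, the case $m=1$ being trivial. The statement for $m-1$, the triangle inequality and the Cauchy--Schwarz inequality give the a priori bound
\begin{equation}\label{apriori}
\E\Big(\sum_{t\le m}W_t\Big)^2\le3\sum_{t\le m}\E W_t^2\qquad\text{for all admissible }(W_t).
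\end{equation}
It applies to sub-sums as well, by setting terms to zero.

Normalize so that $\sum_t\E Y_t^2=1$. We measure time by variance. Put
$$w_t=\E Y_t^2+\frac1m,\qquad\delta_\nu=w_\nu+w_{\nu+1}\quad(1\le\nu<m),\qquad x_t=\sum_{\nu<t}\delta_\nu,\qquad d(s,t)=x_t-x_s.$$
Then $\sum_tw_t=2$ and, for $s<t$,
\begin{equation}\label{clock}
2^{-L}\le w_s+\dots+w_t\le d(s,t)\le4.
\end{equation}
We have $\E(\sum_tY_t)^2=1+2\E Q_{\rm near}+2\E Q_{\rm far}$, where
$$Q_{\rm near}=\sum_{s<t}Y_sY_t\one\{T^2d(s,t)<Y_t^2\},\qquad Q_{\rm far}=\sum_{s<t}Y_sY_t\one\{T^2d(s,t)\ge Y_t^2\}.$$

\medskip\noindent\emph{Step 1: oscillations on windows.}
The letter $h$ ranges over $2^{-L},2^{-L+1},2^{-L+2},\dots$ Note that
\begin{equation}\label{geo}
\sum_{h<y^2}\sqrt h\le4|y|\qquad(y\in\R).
\end{equation}
Let $\mathcal J_h$ be the family of those sets $\{t:ih\le x_t\le(i+2)h\}$, $i=0,1,2,\dots$, that have at least two elements. We call them windows. They have the following properties.
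\begin{itemize}
\item If $J\in\mathcal J_h$, then $\sum_{t\in J}w_t\le\sum_{\nu:\,\nu,\nu+1\in J}\delta_\nu\le2h$.
\item If $s<t$ and $d(s,t)\le h$, then $\{s,\dots,t\}$ is contained in some $J\in\mathcal J_h$.
\item Each index belongs to at most three windows of $\mathcal J_h$. Moreover $|\mathcal J_h|\le8/h$ if $h\le4$, and $|\mathcal J_h|=1$ if $h>4$.
\end{itemize}
For an interval of indices $J$, let $\osc(J)$ be the maximum of $|\sum_{t\in I}Y_t|$ over the intervals $I\subset J$, with $\osc(\emptyset)=0$. Put $O_h(J)=(\osc(J)-\Lambda\sqrt h)_+$. We claim that
\begin{equation}\label{Sigma}
\Sigma:=\sum_h\sqrt h\sum_{J\in\mathcal J_h}\E O_h(J)\le C.
\end{equation}

Let first $h\le4$ and $J\in\mathcal J_h$. Let $Y_t'$ be $Y_t\one\{Y_t^2\le h\}$ minus its mean, and let $\osc'(J)$ be the corresponding oscillation. By \eqref{apriori}, Lemma~\ref{l:stop}(b) applies to $(Y_t')_{t\in J}$ with $v=\sqrt{6h}$ and $b=2\sqrt h$. It gives $\PP(\osc'(J)>44j\sqrt h)\le7^{-j}$, and hence $\E(\osc'(J)-\Lambda\sqrt h)_+\le C\sqrt h/L$. Since $\osc(J)\le\osc'(J)+\sum_{t\in J}|Y_t-Y'_t|$ and $\E Y_t=0$,
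$$\E O_h(J)\le\frac{C\sqrt h}L+2\sum_{t\in J}\E\big[|Y_t|\one\{Y_t^2>h\}\big].$$
There are $L+3$ values $h\le4$. By the third property of windows and \eqref{geo}, their total contribution to $\Sigma$ is at most $C(L+3)/L+24$.

For $h>4$ the only window is $J=\{1,\dots,m\}$, and $O_h(J)\le\osc(J)\one\{\osc(J)^2>h\}$. By \eqref{geo}, these values contribute at most $4\E[\osc(J)^2]$, which is bounded by Lemma~\ref{l:stop}(a) and \eqref{apriori}. This proves \eqref{Sigma}.

\medskip\noindent\emph{Step 2: near pairs.}
Let $A_{h,t}=\{T^2h/2<Y_t^2\le T^2h\}$. If $t$ is the larger index of a near pair, then by \eqref{clock} exactly one of the events $A_{h,t}$ occurs. The indices $s$ paired with $t$ form an interval ending at $t-1$. Together with $t$, they lie in a window $J\in\mathcal J_h$. The sum of these $Y_s$ is thus at most $\Lambda\sqrt h+O_h(J\cap[1,t-1])$ in absolute value, and
$$|Q_{\rm near}|\le\frac{\sqrt2\Lambda}T\sum_tY_t^2+T\sum_h\sqrt h\sum_{J\in\mathcal J_h}\sum_{t\in J}O_h(J\cap[1,t-1])\one_{A_{h,t}}.$$
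Chebyshev's inequality gives $\sum_{t\in J}\PP(A_{h,t})\le4T^{-2}$. Apply Lemma~\ref{l:count} in each window, with $q=5T^{-2}$ and $H_t=O_h(J\cap[1,t])$. We obtain
\begin{equation}\label{near}
\E|Q_{\rm near}|\le\frac{\sqrt2\Lambda+10\Sigma}T\le\frac{C\Lambda}T.
\end{equation}

\medskip\noindent\emph{Step 3: far pairs.}
We share each pair among the cuts that separate it. Since $d(s,t)=\sum_{s\le\nu<t}\delta_\nu$,
$$Q_{\rm far}=\sum_\nu\delta_\nu\sum_{t>\nu}F_{\nu,t}(Y_t),\qquad F_{\nu,t}(y)=y\sum_{s\le\nu}\frac{Y_s}{d(s,t)}\one\{y^2\le T^2d(s,t)\}.$$
Define the following functions of $Y_1,\dots,Y_\nu$:
$$G_{\nu,t}=\max_{j\le\nu}\Big|\sum_{s\le j}\frac{Y_s}{d(s,t)}\Big|,\qquad Z_\nu=\max_{s\le\nu}\frac{|Y_s+\dots+Y_\nu|}{\sqrt{d(s,\nu+1)}}.$$
We have the two bounds
\begin{equation}\label{Fb}
|F_{\nu,t}(y)|\le|y|\,G_{\nu,t},\qquad|F_{\nu,t}(y)|\le3TZ_\nu.
\end{equation}
Indeed, the indicator selects an initial segment $\{1,\dots,j\}$, which proves the first bound. For the second, suppose $j\ge1$ and write $d_s=d(s,t)$ and $U_s=Y_s+\dots+Y_\nu$, with $U_{\nu+1}=0$. Then $|U_s|\le Z_\nu\sqrt{d_s}$ for $s\le\nu$, and $|U_{j+1}|\le Z_\nu\sqrt{d_j}$. Summation by parts gives
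\begin{align*}
\Big|\sum_{s\le j}\frac{Y_s}{d_s}\Big|
&=\Big|\frac{U_1}{d_1}+\sum_{s=2}^jU_s\Big(\frac1{d_s}-\frac1{d_{s-1}}\Big)-\frac{U_{j+1}}{d_j}\Big|\\
&\le Z_\nu\Big(d_1^{-1/2}+2\sum_{s=2}^j\big(d_s^{-1/2}-d_{s-1}^{-1/2}\big)+d_j^{-1/2}\Big)\le3Z_\nu d_j^{-1/2}.
\end{align*}
As $|y|\le T\sqrt{d_j}$, this proves \eqref{Fb}.

Fix $\nu$. For $s\le\nu$, let $\zeta_s$ be $\sum_{t>\nu}Y_t\one\{Y_t^2\le T^2d(s,t)\}/d(s,t)$ minus its mean. Since the $Y_s$ are centered,
$$\E\sum_{t>\nu}F_{\nu,t}(Y_t)=\E\sum_{s\le\nu}Y_s\,\E[\zeta_s\mid\F_\nu].$$
Replace $(Y_1,\dots,Y_\nu)$ for a moment by a deterministic vector $z$. By \eqref{Fb}, $\sum_sz_s\zeta_s$ is the sum over $t>\nu$ of an admissible sequence whose terms are bounded by $6TZ_\nu(z)$ and have variances at most $w_tG_{\nu,t}(z)^2$. Lemma~\ref{l:stop}(c) and \eqref{apriori} give, almost surely,
$$\Big|\sum_{s\le\nu}z_s\E[\zeta_s\mid\F_\nu]\Big|\le C\varphi\Big\{\Big(\sum_{t>\nu}w_tG_{\nu,t}(z)^2\Big)^{1/2}+TZ_\nu(z)\Big\}.$$
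Both sides are continuous in $z$. Outside a single null set the inequality therefore holds for all $z$, and we may take $z=(Y_1,\dots,Y_\nu)$. Sum over $\nu$, and use the Cauchy--Schwarz inequality with $\sum_\nu\delta_\nu\le4$:
\begin{equation}\label{far}
|\E Q_{\rm far}|\le C\varphi\Big(\sum_\nu\delta_\nu\sum_{t>\nu}w_t\E G_{\nu,t}^2\Big)^{1/2}+C\varphi T\sum_\nu\delta_\nu\E Z_\nu.
\end{equation}

By Lemma~\ref{l:stop}(a) and \eqref{apriori}, $\E G_{\nu,t}^2\le C\sum_{s\le\nu}w_s/d(s,t)^2$. The sum under the square root is thus at most
$$C\sum_{s<t}\frac{w_sw_t}{d(s,t)}\le CL.$$
Here we used that, for fixed $s$ and $h\le4$, the indices $t$ with $h/2<d(s,t)\le h$ contribute at most $2$ to $\sum_tw_t/d(s,t)$, by \eqref{clock}.

In the definition of $Z_\nu$, choose for each $s$ the scale $h$ with $h/2<d(s,\nu+1)\le h$. This gives
$$Z_\nu\le\sqrt2\Lambda+\sqrt2\sum_hh^{-1/2}\sum_{J\in\mathcal J_h:\ \nu,\nu+1\in J}O_h(J).$$
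By the first property of windows, $\sum_\nu\delta_\nu\E Z_\nu\le4\sqrt2\Lambda+2\sqrt2\Sigma\le C\Lambda$.

Thus \eqref{far} gives $|\E Q_{\rm far}|\le C\varphi(\sqrt L+T\Lambda)$. Together with \eqref{near} and $\varphi T\le1/T$, this shows that $\E(\sum_tY_t)^2\le1+C(\varphi\sqrt L+\Lambda/T)$. The induction is complete if $C_1$ is a large enough universal constant.
\end{proof}

We now iterate this bound. Let $u(n)$ be the smallest number $u\ge1$ such that $\|\sum_{t\in I}W_t\|_2\le u\,(\sum_{t\in I}\E W_t^2)^{1/2}$ for all admissible sequences and all intervals $I$ of at most $n$ indices. The function $u$ is nondecreasing and $u(n)\le\sqrt n$.

\begin{lemma}\label{l:var}
If $\sum_r\varphi(r)/(r\sqrt{\log(er)})\le1/16$, then $\sup_nu(n)\le C$. If $\varphi(r)\to0$, then $u(n)=n^{o(1)}$.
\end{lemma}

\begin{proof}
Let $L\ge L_1$ and $r\ge16$ be integers with $\varphi(r)\sqrt L\le c_1$, and let $n$ be a multiple of $r^2$. Put $\epsilon=C_1(\varphi(r)\sqrt L+L^{-1/4}\log L)$. We first show that
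\begin{equation}\label{step}
u(2^Ln)\le\frac{\sqrt{1+\epsilon}}{1-r^{-1/2}}\,u(n).
\end{equation}
Take an admissible sequence on $2^Ln$ consecutive indices, with $\sum_t\E W_t^2=1$. Cut the indices into pieces of length $r$, and color the pieces periodically with $n/r\ge r$ colors. Some color carries at most $1/r$ of $\sum_t\E W_t^2$, so the sum over that color has $L^2$ norm at most $u(2^Ln)r^{-1/2}$. The other indices form at most $2^L+1$ intervals of length at most $n$, separated by gaps of length $r$. The $\sigma$-fields generated by these intervals have first mixing coefficient at most $\varphi(r)$. By Lemma~\ref{l:key}, the sum over these intervals has norm at most $\sqrt{1+\epsilon}\,u(n)$. Adding the two bounds and taking the supremum over the sequence proves \eqref{step}.

Suppose that $\varphi(r)\to0$. For any $L\ge L_1$ there is a suitable $r$, and the factor in \eqref{step} is at most $2$. Hence $u(n)=O(n^{1/L})$ for all $L\ge L_1$, which is the second claim.

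Under the first hypothesis, the monotonicity of $\varphi(\cdot)$ and the inequality $\sum_{s\le r}1/s\ge\frac12\log(er)$ give $\varphi(r)\le(\log_2r)^{-1/2}$ for $r\ge2$. Let $B=\max(4,\lceil c_1^{-2}\rceil)$ and $r_j=2^{B2^j}$. Let $j_0$ be the first $j$ with $2^j\ge L_1$. For $j\ge j_0$ we may use \eqref{step} with $L=2^j$ and $r=r_j$. Applying it $2B$ times, starting from $n=r_j^2$, we get
$$u(r_{j+1}^2)\le u(r_j^2)\exp\Big\{CB\big(2^{j/2}\varphi(r_j)+j2^{-j/4}+r_j^{-1/2}\big)\Big\}.$$
Moreover $\sum_{r_{j-1}<r\le r_j}1/(r\sqrt{\log(er)})\ge2^{j/2}/2$, so that $\sum_{j\ge j_0}2^{j/2}\varphi(r_j)\le1/8$. The product of the exponential factors is thus bounded by a universal constant, and so is $u(r_{j_0}^2)\le r_{j_0}$.
\end{proof}

The next lemma turns a variance inequality into an exponential one. It uses only the first mixing coefficient.

\begin{lemma}\label{l:exp}
Let $\varphi\le1/16$, and let $W_1,\dots,W_m$ be admissible with $|W_t|\le c:=1/70$. Put $S=\sum_tW_t$ and $V=u(m)^2\sum_t\E W_t^2$. Then $\E e^S\le e^{CV}$.
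\end{lemma}

\begin{proof}
Suppose first that $V\ge c^2$. Group the indices from left to right, closing a block as soon as $u(m)^2\sum_{t\in\text{block}}\E W_t^2\ge c^2$. There are at most $1+V/c^2\le2V/c^2$ blocks. Within a block, every sub-sum has $L^2$ norm at most $2c$, as one sees by treating the last term separately. Lemma~\ref{l:stop}(b) applies with $a=17c\le1/4$. For a block starting at $s+1$,
$$\E\Big[\exp\Big(\sum_{t\in\text{block}}W_t\Big)\Bigm|\F_s\Big]\le\sum_{j\ge0}e^{(j+1)/4}7^{-j}\le2.$$
Successive conditioning gives $\E e^S\le2^{2V/c^2}$.

Suppose now that $V<c^2$. Lemma~\ref{l:stop}(a), with $v=\sqrt V$ and $x=c$, gives $\PP(S_0^*>5c)\le CV$. At the first passage above $5c$, the absolute value of the partial sum is at most $6c$. Applying Lemma~\ref{l:stop}(b) from that time on gives $\PP(|S|>6c+j/4)\le CV7^{-j}$ for all $j\ge0$. Since $\E S=0$ and $\E S^2\le V$, we conclude that $\E e^S\le1+\frac12\E[S^2e^{|S|}]\le1+CV$.
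\end{proof}

\subsection{Proof of Theorem~\ref{t:bern}}

Put $q=k+\tau$, and set $W_t=0$ for $t\notin(k,n]$. For $i\ge1$ define
$$\widetilde W_i=\sum_{(i-1)q<t\le iq}W_t,\qquad\mathcal H_i=\sigma\big(X_t:(i-1)q-k<t\le iq\big).$$
Then $\widetilde W_i$ is $\mathcal H_i$-measurable and $\sum_i\E\widetilde W_i^2\le q\sigma^2$. The first time involved in $\mathcal H_{i+2r}$ exceeds the last time involved in $\mathcal H_i$ by $(2r-1)q-k+1\ge\tau r$. Each of the sequences $(\mathcal H_{2i})$ and $(\mathcal H_{2i-1})$ therefore has $\varphi(r)\le\phi_{\tau r}$. In particular $\varphi\le1/16$, and Lemma~\ref{l:var} gives $u\le C$ for both.

Let $S_{\rm e}$ and $S_{\rm o}$ be the sums of the $\widetilde W_i$ over even and odd $i$. We have shown that $\E S_{\rm e}^2+\E S_{\rm o}^2\le Cq\sigma^2$, which gives the first inequality. If $|W_t|\le b$ and $|s|\le1/(140qb)$, then $|2s\widetilde W_i|\le1/70$, and Lemma~\ref{l:exp} yields
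$$\E e^{s(S_{\rm e}+S_{\rm o})}\le\big(\E e^{2sS_{\rm e}}\,\E e^{2sS_{\rm o}}\big)^{1/2}\le\exp(Cqs^2\sigma^2).$$
It remains to choose $C_0\ge140$ large enough.

If one only knows that $\phi_r\to0$, choose $\tau$ with $\phi_\tau\le1/16$. The same proof gives $\Gamma=Cq\,u(n)^2$, where $u$ is the larger of the functions attached to the two sequences. This is $n^{o(1)}$ by Lemma~\ref{l:var}. \qed

\subsection{Some preliminary lemmas for the proof of Theorem~\ref{t:low}}

We pass Gaussian noise through a causal filter that amplifies its mean while keeping the mixing coefficients small. The output carries no more information about the mean than the input does.

The coefficients are controlled by the classical entropy bound for adapted shifts of Gaussian noise, a discrete form of the Cameron--Martin--Girsanov formula. As far as the author recalls, bounded causal perturbations of Gaussian noise also appear in a recently announced counterexample to Ibragimov's central limit conjecture. We cannot supply a reference and use no result from it, but we claim no priority for this device.

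For $z\in\R^\Z$ and $I\subset\Z$, write $\|z\|_I=(\sum_{t\in I}z_t^2)^{1/2}$.

\begin{lemma}\label{l:shift}
Let $(Gz)_t=z_t+g(z_{t-1},z_{t-2},\dots)$, where $g$ is bounded and measurable. Assume that:
\begin{enumerate}
\item[(i)] $\|z-z'\|_{[1,m]}\le\kappa\|Gz-Gz'\|_{[1,m]}$ for all $m$, whenever $z$ and $z'$ agree at all times $t\le0$;
\item[(ii)] $\|Gz-Gz'\|_{[r,\infty)}\le e_r$ whenever $z$ and $z'$ agree at all times $t\ge1$.
\end{enumerate}
If the $\xi_t$ are iid Gaussian with variance $1$ and any mean, then $G\xi$ is stationary and satisfies $\phi_r\le\kappa e_r/2$.
\end{lemma}

\begin{proof}
Fix two deterministic pasts $y,y'$, indexed by $t\le0$. Extend them to sequences $z,z'$ by $z_t=z_t'=\xi_t$ for $t\ge1$. Define $z''$ by $z_t''=z_t'$ for $t<r$, and recursively by $(Gz'')_t=(Gz)_t$ for $t\ge r$. For $t\ge1$, the shift $v_t=z_t''-\xi_t$ is a function of $\xi_1,\dots,\xi_{t-1}$, or equivalently of $z_1'',\dots,z_{t-1}''$. By (i) and (ii),
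$$\|v\|_{[1,m]}\le\kappa\|Gz''-Gz'\|_{[1,m]}\le\kappa e_r.$$
By the chain rule, the Kullback divergence of the law of $(z_t'')_{1\le t\le m}$ from that of $(\xi_t)_{1\le t\le m}$ equals $\frac12\E\|v\|_{[1,m]}^2$. By Pinsker's inequality, their total variation distance is at most $\kappa e_r/2$. Since $z''$ and $z'$ have the same past, the same bound holds for the laws of $(Gz'')_{r\le t\le m}=(Gz)_{r\le t\le m}$ and $(Gz')_{r\le t\le m}$.

Let $m\to\infty$ and integrate over $y'$. The conditional law of $((G\xi)_t)_{t\ge r}$ given $(\xi_t)_{t\le0}$ is then within $\kappa e_r/2$ of the unconditional law. As $((G\xi)_t)_{t\le0}$ is a function of $(\xi_t)_{t\le0}$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:amp}
Let $\bar\phi$ be as in Theorem~\ref{t:low} and let $J\ge1$ be an integer. There are an integer $m_0$ and a function $\Psi:\R^{m_0+1}\to\{-1,1\}$ with the following property. When the $\xi_t$ are iid $\mathcal N(u,1)$, the series $X_t=\Psi(\xi_t,\dots,\xi_{t-m_0})$ satisfies $\phi_r\le\bar\phi_r$ for all $r$. Its mean $\mathfrak m(u)$ is odd and continuous in $u$, and
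$$\mathfrak m(u)\ge\tfrac15(3/2)^Ju\qquad\text{for all small enough }u>0.$$
\end{lemma}

\begin{proof}
\emph{Weights.} Put $\psi_i=\bar\phi_{J2^i}/(5\cdot6^J)$ for $i\ge0$. We construct nonnegative weights $\alpha_0,\dots,\alpha_I$ such that
\begin{equation}\label{weights}
\sum_l\alpha_l=\frac12,\qquad\Big(\sum_{l\ge i}\alpha_l^2\Big)^{1/2}\le\psi_i\quad\text{for all }i\ge0.
\end{equation}
Given $I$, let $\gamma_j=\psi_j-\psi_{j+1}$ for $j<I$ and $\gamma_I=\psi_I$. Consider the vector $\sum_{j\le I}\gamma_j(j+1)^{-1/2}\one_{[0,j]}$. By the triangle inequality, its restriction to $l\ge i$ has Euclidean norm at most $\sum_{j\ge i}\gamma_j\le\psi_i$. The sum of its coordinates is $\sum_{j\le I}\psi_j(\sqrt{j+1}-\sqrt j)$, which tends to infinity with $I$ by \eqref{cond}. We take $I$ large and scale the vector down to get \eqref{weights}.

\medskip\noindent\emph{The filter.} Let $(A_lz)_t=2^{-l}(z_{t-1}+\dots+z_{t-2^l})$, and let $\chi_l$ be the projection of $\R$ onto $[-2^{J-l/2},2^{J-l/2}]$. Define
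$$(Fz)_t=z_t+\sum_l\alpha_l\,\chi_l\big((A_lz)_t\big),\qquad G=F^J,\qquad X_t=\operatorname{sign}(G\xi)_t,$$
where $F^J$ is the $J$-fold composition and $\operatorname{sign}0=1$. The map $G$ has the form required in Lemma~\ref{l:shift}. Its function $g$ depends on $m_0=J2^I$ variables, and
$$|g|\le J2^J\sum_l\alpha_l2^{-l/2}\le\sqrt2\,J2^J\psi_0\le1.$$
The averages $A_l$ are causal and have norm at most $1$ on $\ell^2$. Hence $F$ is the identity plus a causal map that is $\frac12$-Lipschitz for the $\ell^2$ distance. It follows that $F$ is $\frac32$-Lipschitz, and that condition (i) holds with $\kappa=2^J$.

\medskip\noindent\emph{Mixing.} Let $z,z'$ agree at all times $t\ge1$, and put $E_i(r)=\|F^iz-F^iz'\|_{[r,\infty)}$, so that $E_0(1)=0$. Let $s\ge0$ be an integer and $t\ge r+s$. If $t\ge r+2^l$, the average $A_l$ at time $t$ involves only times $\ge r$, and we use that $\chi_l$ is $1$-Lipschitz. If $t<r+2^l$, then $2^l>s$, and we use that two values of $\chi_l$ differ by at most $2^{J+1-l/2}$. Therefore
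\begin{align*}
E_{i+1}(r+s)&\le\frac32E_i(r)+2^{J+1}\Big\|\sum_{l:\,2^l>s}\alpha_l2^{-l/2}\one_{[r,r+2^l)}\Big\|_\Z\\
&\le\frac32E_i(r)+5\cdot2^J\Big(\sum_{l:\,2^l>s}\alpha_l^2\Big)^{1/2}.
\end{align*}
The last step holds because the vectors $2^{-l/2}\one_{[r,r+2^l)}$ have Gram matrix $(2^{-|l-l'|/2})$, whose row sums are less than $6$. Iterating, we find
$$E_J(1+Js)\le10\cdot3^J\Big(\sum_{l:\,2^l>s}\alpha_l^2\Big)^{1/2}.$$
Given $r\ge1$, take $s=\lfloor(r-1)/J\rfloor$ and let $i\ge0$ be minimal with $J2^i\ge r$. Then $2^l>s$ if and only if $l\ge i$. So condition (ii) holds with $e_r=10\cdot3^J\psi_i$, and Lemma~\ref{l:shift} gives
$$\phi_r\le5\cdot6^J\psi_i=\bar\phi_{J2^i}\le\bar\phi_r.$$

\medskip\noindent\emph{The mean.} Write $\xi_t=u+\xi_t^0$ with $\xi^0$ standard, and put $Z^i=F^i\xi$. Each $Z_t^i$ is a nondecreasing, piecewise linear and $(3/2)^i$-Lipschitz function of $u$. Let $\dot Z_t^i\in[0,(3/2)^i]$ be its right derivative at $0$.

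At $u=0$, the variable $(A_lZ^i)_t$ is an odd function of finitely many $\xi_s^0$, with Lipschitz constant at most $(3/2)^i2^{-l/2}$. By the Gaussian Poincar\'e inequality, its variance is at most the square of this constant. By Chebyshev's inequality, for $i<J$ it lies in the open interval where $\chi_l$ is the identity, except with probability at most $(9/16)^J$. Using stationarity,
$$\E\dot Z_t^{i+1}\ge\frac32\,\E\dot Z_t^i-\frac12\Big(\frac32\Big)^i\Big(\frac9{16}\Big)^J.$$
Since $\dot Z_t^0=1$, we get $\E\dot Z_t^J\ge(3/2)^J\big(1-\frac J3(9/16)^J\big)\ge\frac12(3/2)^J$.

Let $\Phi$ be the standard Gaussian distribution function, and put $g_t=g(\xi_{t-1},\xi_{t-2},\dots)$. Integrating out $\xi_t^0$ gives $\mathfrak m(u)=2\E\Phi(u+g_t)-1$. This function is continuous, and it is odd because $g$ is odd. By dominated convergence and $|g|\le1$, its right derivative at $0$ is
$$2\E[\Phi'(g_t)\dot Z_t^J]\ge\Phi'(1)(3/2)^J>\tfrac15(3/2)^J.$$
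This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:low}}

Choose $J$ with $(9/4)^J\ge400A$. By \eqref{cond}, Lemma~\ref{l:amp} applies to the sequence $\bar\phi'_s=\bar\phi_{(k+1)s}/(k+1)$. Take independent copies $X^{(0)},\dots,X^{(k)}$ of the resulting series and interleave them:
$$X_{(k+1)i+j}=X_i^{(j)},\qquad i\in\Z,\quad0\le j\le k.$$
A unit shift permutes the copies and shifts one of them, so $(X_t)$ is stationary. Any $k+1$ consecutive values are independent. Total variation is subadditive over product measures, so
$$\phi_r\le(k+1)\,\bar\phi'_{\lceil r/(k+1)\rceil}\le\bar\phi_r.$$
Let $\PP_\pm$ be the law of this series for $u=\pm(8n)^{-1/2}$, and put $\delta=\mathfrak m((8n)^{-1/2})$. Then $\delta\to0$ as $n\to\infty$, and for large $n$ we have $\delta>0$ and
$$\frac{\delta^2}2\ge\frac{(9/4)^J}{400\,n}\ge\frac An.$$

Let $\Theta$ consist of the constants $\delta$ and $-\delta$. Under $\PP_\pm$, the variable $X_t$ has mean $\pm\delta$ and is independent of its $k$ predecessors. The excess risk of any predictor $f$ is therefore
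$$\mathcal E_\pm(f):=R(f)-\min_\Theta R=\E_\pm\big(f(X_{t-1},\dots,X_{t-k})\mp\delta\big)^2.$$
This identity, and the fact that the quadratic loss is $4$-Lipschitz on $[-1,1]$, give the first assertion.

Under either law, every point of $\{-1,1\}^k$ has probability at least $2^{-k}(1-\delta)^k$. For large $n$, every predictor $f$ thus satisfies
\begin{equation}\label{sep}
\mathcal E_+(f)+\mathcal E_-(f)\ge2(1-\delta)^k\delta^2\ge\delta^2.
\end{equation}
For large $n$, the sample is also a fixed function of at most $n+(k+1)m_0\le2n$ independent $\mathcal N(u,1)$ variables. The Kullback divergence between its two laws is then at most $2n\cdot(2u)^2/2=1/2$, so their total variation distance is at most $1/2$. We conclude by Le Cam's two-point argument: by \eqref{sep}, any estimator satisfies
$$\PP_+\big(\mathcal E_+(\hat f)\ge\delta^2/2\big)+\PP_-\big(\mathcal E_-(\hat f)\ge\delta^2/2\big)\ge\frac12.$$
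One of the two probabilities is at least $1/4$. \qed

\end{document}
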